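\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[An Escape Theorem for Lorentzian Geodesics]{An Escape Theorem for Geodesics in Compact Lorentzian Manifolds and Applications to the Closed Geodesic Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact, geodesically complete Lorentzian manifolds in which the velocity of every timelike and every spacelike geodesic tends to infinity, in both directions of the affine parameter. The same holds for lightlike geodesics, apart from the leaves of one foliation by curves. Such manifolds exist in every dimension $n\ge4$ for which $n-1$ is not a power of two, and in particular in dimension four. Thus Poincar\'e recurrence can fail for all non lightlike geodesics of a complete compact spacetime. If in addition $n-1$ is not prime, the exceptional leaves can be chosen non closed. There is then no closed geodesic at all, which answers a question of Allout and Chaib. Completeness is due to infinitely many oscillations of one coefficient of the metric, and it is lost when that coefficient is monotone.
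\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to show that compactness and geodesic completeness together force no recurrence on the timelike and spacelike geodesics of a Lorentzian manifold. The question comes from Morse theory, which needs some compactness of the geodesic flow in order to produce geodesics from topology.

Let $(\M,g)$ be a compact semi-Riemannian manifold without boundary, and let $\Vert\cdot\Vert$ be the norm of an auxiliary Riemannian metric. A non constant geodesic $\gamma$ is \emph{closed} if $\dot\gamma$ is periodic, and \emph{recurrent} if $\dot\gamma(s_\nu)\to\dot\gamma(0)$ in $T\M$ for some sequence $s_\nu\to+\infty$. We say that $\gamma$ \emph{escapes} if it is defined on $\R$ and
\[
\lim_{s\to\pm\infty}\Vert\dot\gamma(s)\Vert=+\infty .
\]
This does not depend on the auxiliary metric. Closed geodesics are the non constant critical points of the action functional
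\begin{equation}\label{eq:action}
f(z)=\frac12\int_0^1g(\dot z,\dot z)\,\dd s
\end{equation}
on the space of free loops.

If $g$ is Riemannian, then no geodesic escapes and almost every geodesic is recurrent. By the theorem of Lyusternik and Fet \cite{LF}, at least one is closed.

Much of this survives in a \emph{stationary} Lorentzian manifold, that is, in the presence of a timelike Killing field $Y$. Using the conservation of $g(\dot\gamma,Y)$, Giannoni, Masiello, Piccione and Tausk \cite{GMPT} obtained an index theorem and, under a precompactness hypothesis, the Morse relations for the geodesics joining two points. On a compact manifold the same conservation law bounds $\Vert\dot\gamma\Vert$ along each geodesic. Closed geodesics exist on a compact Lorentzian manifold in each of the following cases:
\begin{itemize}
\item there is a Killing field that is timelike somewhere \cite{FJP};
\item some regular covering has a compact Cauchy surface \cite{Ti};
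\item the manifold is a surface \cite{Ga,Su};
\item the manifold is locally symmetric \cite{Al}.
\end{itemize}

Whether they always exist was a long-standing problem (see \cite{BM}). Allout, Belkacem and Zeghib \cite{ABZ} found counterexamples among the compact quotients of $\mathrm{SL}(2,\R)$ and $\mathrm{Sol}$. Their metrics are incomplete, and they have lightlike geodesics that close up with a rescaled velocity. Allout and Chaib \cite{AC} then gave a complete example in signature $(2,4)$, and asked whether every compact complete \emph{Lorentzian} manifold has a closed geodesic \cite[Problem~1.2]{AC}. They also found a complete flat three-manifold whose closed geodesics are all lightlike. That manifold still has spacelike geodesics of constant norm $\Vert\dot\gamma\Vert$.

To make all timelike and spacelike geodesics escape, one has to reconcile two opposite requirements:
\begin{itemize}
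\item some quantity must increase along every such geodesic, although the geodesic flow preserves a volume;
\item the velocity must not blow up in finite time, although the geodesic equation is quadratic in it.
\end{itemize}

The main result of the paper (Theorem~\ref{thm:main}) is that this can be done in every dimension $n=1+d(2m+1)$, with $d,m\ge1$. We obtain a compact, time orientable, geodesically complete Lorentzian manifold with a lightlike line field $\mathcal Z$, such that \emph{every geodesic not tangent to $\mathcal Z$ escapes}. The smallest case, $d=m=1$, is four dimensional. If $d\ge2$, no integral curve of $\mathcal Z$ is closed, and so the manifold has no closed geodesic. The smallest such case is seven dimensional.

The manifold fibers over the circle, and its fiber is a quotient of a product of $d$ Heisenberg groups. The distribution $\mathcal Z^\perp$ is tangent to a foliation with finitely many compact leaves, separated by components of Reeb type. The escape has three causes.
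\begin{itemize}
\item A geodesic transverse to the foliation is eventually trapped in one component. There the Heisenberg bracket acts on it as a force of constant sign.
\item A geodesic contained in a non compact leaf is pushed toward a compact one.
\item Near a compact leaf, a geodesic tangent to the foliation is accelerated along $\mathcal Z$.
\end{itemize}
The first mechanism appears in the flat Heisenberg example of \cite{AC}, and the third one in the totally geodesic lightlike leaves of \cite{ABZ}. The use of an irrational eigendirection to keep lightlike curves from closing is also taken from \cite{ABZ}. For $d\ge2$ the monodromy is an Anosov automorphism of the type described by Smale and Borel \cite{Sm}. The role of the isolated compact leaves was suggested by Montgomery's abnormal minimizers \cite{Mo}.

The main difficulty is completeness. A parallel lightlike field on a compact manifold implies it \cite{MZ}, but a lightlike Killing field does not \cite{HM}. In our metrics a geodesic may spiral onto a compact leaf in finite time, and this happens whenever the foliation approaches that leaf monotonically (Proposition~\ref{thm:incomplete}). We prevent it by making the slope of the foliation oscillate. To cross a region of very small slope, a spiralling geodesic has to travel a long way along the fiber. The Heisenberg bracket turns this displacement into momentum, and with too much momentum the geodesic cannot pass the next maximum of the slope. This estimate is Proposition~\ref{thm:key}.

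The method has limits. It gives smooth metrics that are not analytic, on aspherical manifolds, and it does not remove the last closed geodesics in dimension less than seven. These questions are listed in Section~\ref{sec:main}. Consequences for invariant measures and for the Morse relations are drawn in Section~\ref{sec:morse}.

\section{Abstract Results on a Singular Differential System}\label{sec:abstract}

Throughout the paper, a dot denotes differentiation in the parameter $s$, and a prime denotes differentiation in the variable $t$.

\begin{definition}\label{def:profile}
A \emph{profile} is a smooth function $a:[0,1]\to[0,+\infty[$ that is positive on $]0,1[$ and vanishes to infinite order at $0$ and $1$. It is \emph{oscillating at $0$} if there are a sequence $1>t_0>t_1>\dots$ tending to $0$ and compact intervals $J_k\subset\,]t_k,t_{k-1}[$, $k\ge1$, such that:
\begin{enumerate}
\item $a$ is non increasing on $[t_k,\max J_k]$ and non decreasing on $[\min J_k,t_{k-1}]$;
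\item $\displaystyle\lim_{k\to\infty}a(t_k)\int_{J_k}\frac{\dd t}{a(t)}=+\infty$.
\end{enumerate}
It is \emph{oscillating} if both $a(t)$ and $a(1-t)$ are oscillating at $0$.
\end{definition}

These properties are preserved when $a$ is multiplied by a positive constant.

\begin{lemma}\label{thm:exist}
Oscillating profiles exist.
\end{lemma}

\begin{proof}
Let $t_k=2^{-k-2}$, and let $J_k$ be the middle third of $[t_k,t_{k-1}]$. Set $a(t_k)=2^{-k^2}$, and $a=4^{-k}2^{-k^2}$ on $J_k$. On the two remaining thirds, interpolate with affine copies of one fixed smooth monotone function that is constant near the ends of its domain. On $[t_k,t_{k-1}]$ the derivative of order $l$ is bounded by $C_l\,2^{kl-(k-1)^2}$. Hence $a$ extends smoothly to $0$ and vanishes there to infinite order. The quantity in (2) equals $2^k/12$. Finally, set $a=1$ on $[\frac14,\frac12]$ and $a(1-t)=a(t)$.
\end{proof}

\begin{lemma}\label{thm:valley}
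Let $a$ be oscillating at $0$, and let $0<t_-<t<t_+\le t_0$ satisfy $a(t)<\min\{a(t_-),a(t_+)\}$. Then $[t_-,t_+]$ contains one of the intervals $J_k$.
\end{lemma}

\begin{proof}
Choose $k$ with $t\in[t_k,t_{k-1}]$. If $t_+\le\max J_k$, then (1) gives $a(t_+)\le a(t)$. If $t_-\ge\min J_k$, then (1) gives $a(t_-)\le a(t)$. Both are excluded.
\end{proof}

Now fix a profile $a$, smooth functions $c,q,r$ on $[0,1]$ with $q,r>0$ and $c(0)c(1)\ne0$, and constants $\eta\ne0$ and $E$. We consider smooth functions $t,P,Q,v,V$ of $s$, with $0<t<1$ and $V\ge0$, that satisfy
\begin{gather}
\dot P=-v,\qquad \dot Q=\frac{\eta P}{r},\qquad av+\eta c\,\dot t=\eta^2,\label{eq:sys1}\\
a\Big(\dot t^{\,2}+\frac{P^2}{r}+\frac{q\,v^2}{\eta^2}+V-E\Big)=2qv-2\eta Q.\label{eq:sys2}
\end{gather}
Here $a,c,q,r$ are evaluated at $t(s)$. Let $\rho$ be a primitive of $c/a$ on $]0,1[$. From \eqref{eq:sys1} we get
\begin{equation}\label{eq:lyap}
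\dds\big(P-\eta\,\rho(t)\big)=-\frac{\eta^2}{a}.
\end{equation}
Multiplying \eqref{eq:sys2} by $a$, completing the square in $av$ and using $av-\eta^2=-\eta c\,\dot t$, we get
\begin{equation}\label{eq:square}
(a^2+qc^2)\,\dot t^{\,2}+\frac{a^2P^2}{r}+a^2V=q\eta^2-2\eta\,aQ+a^2E .
\end{equation}
The coefficient $a^2+qc^2$ is positive on all of $[0,1]$.

\begin{proposition}\label{thm:key}
Assume that $a$ is oscillating. Consider a solution of \eqref{eq:sys1} and \eqref{eq:sys2} on $[0,T[$, with $T<+\infty$ and $V$ bounded. Then $P$, $Q$, $v$ and $\dot t$ are bounded.
\end{proposition}

\begin{proof}
We write $C$ and $\delta$ for positive constants, which may depend on the solution but not on $s$ or $k$. Set
\[
R(s)=1+\max_{[0,s]}|P| .
\]
Since $T$ is finite, $|Q|\le CR$.

\smallskip
\emph{Step 1. We have $R\le C(1+|P|)$.} By \eqref{eq:sys2}, $2qv\ge2\eta Q-a|E|$, and so $\dot P\le C_0R$ for some constant $C_0$. Choose $s_0$ with $C_0(T-s_0)\le\frac12$. For $s_0\le u\le s$ we have
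\[
P(s)-\tfrac12R(s)\le P(u)\le P(s_0)+\tfrac12R(s).
\]
Hence $R(s)\le R(s_0)+|P(s_0)|+|P(s)|+\frac12R(s)$, which proves the claim.

\smallskip
\emph{Step 2. We have}
\begin{equation}\label{eq:aR}
aR\le C,\qquad|\dot t|\le C .
\end{equation}
Indeed, \eqref{eq:square} gives $\dot t^{\,2}+a^2P^2\le C(1+aR)$. By Step 1 it follows that $(aR)^2\le C(1+aR)$, and \eqref{eq:aR} follows.

In particular $t(s)$ has a limit as $s\to T$. If the limit lies in $]0,1[$, then $a$ is bounded away from zero, and the conclusion follows from \eqref{eq:aR} and \eqref{eq:sys1}. Otherwise we may assume that the limit is $0$, after replacing $t$ by $1-t$ and changing the sign of $c$ if necessary. We increase $s_0$ so that, on $[s_0,T[$, the function $c(t(s))$ is bounded away from zero and has the sign of $c(0)$.

\smallskip
\emph{Step 3. The case $\eta c(0)>0$ is impossible.} For large $k$ there is $s_k>s_0$ with $t(s_k)=t_k$. By \eqref{eq:lyap},
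\[
P(s_k)\le P(s_0)-\int_{t_k}^{t(s_0)}\frac{\eta c}{a}\,\dd t\le C-\delta\int_{J_k}\frac{\dd t}{a}.
\]
Condition (2) of Definition~\ref{def:profile} then gives $a(t_k)R(s_k)\to+\infty$, contrary to \eqref{eq:aR}.

\smallskip
\emph{Step 4. If $\eta c(0)<0$, then $|v|\le CR$ near $T$.} Rewrite \eqref{eq:sys2} as
\[
q\,v\Big(2-\frac{av}{\eta^2}\Big)=2\eta Q+a\Big(\dot t^{\,2}+\frac{P^2}{r}+V-E\Big).
\]
By \eqref{eq:aR} and the boundedness of $V$, there is $C_1>0$ with $|v|\,|2-av/\eta^2|\le C_1R$. Consider the open set
\[
F=\big\{s\in\,]s_0,T[\ :\ |v(s)|>2C_1R(s)\big\}.
\]
At every point of $[s_0,T[$ in the closure of $F$ we have
\begin{equation}\label{eq:fast}
\tfrac32\eta^2\le av\le\tfrac52\eta^2 .
\end{equation}
At such a point $\eta c\,\dot t=\eta^2-av<0$, so $\dot t>0$. Since $t>0$ tends to $0$, the set $F$ contains no interval of the form $]s,T[$. We can therefore choose $s_1\in\,]s_0,T[\,\setminus F$ as close to $T$ as we wish.

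Let $]\sigma,\tau[$ be a connected component of $F\,\cap\,]s_1,T[$. Then $\tau<T$, and $|v|=2C_1R$ at $\sigma$ and at $\tau$. Write $a_\sigma=a(t(\sigma))$ and $a_\tau=a(t(\tau))$. By \eqref{eq:fast},
\begin{equation}\label{eq:ends}
a_\sigma R(\sigma)\ge\delta,\qquad a_\tau R(\tau)\ge\delta .
\end{equation}

We claim that, if $s_1$ is close enough to $T$, then
\begin{equation}\label{eq:nodip}
a(t(s))\ge\min\{a_\sigma,a_\tau\}\qquad\text{for all }s\in[\sigma,\tau].
\end{equation}
If not, Lemma~\ref{thm:valley} shows that $[t(\sigma),t(\tau)]$ contains some $J_k$, and $k$ is large when $s_1$ is close to $T$. On $[\sigma,\tau]$ we have $v\ge\delta\,\dot t/a$, by \eqref{eq:fast} and \eqref{eq:aR}. Hence
\[
2R(\tau)\ge P(\sigma)-P(\tau)\ge\delta\int_{J_k}\frac{\dd t}{a}.
\]
Since $t(\tau)>t_k$ and $t\to0$, the function $t$ takes the value $t_k$ at some instant after $\tau$. As $R$ is non decreasing, \eqref{eq:aR} gives $R(\tau)\le C/a(t_k)$. For large $k$ these two inequalities contradict (2), and the claim is proved.

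In the same way, $t$ takes the value $t(\sigma)$ again after $\tau$. Therefore $R(\tau)\le C/a_\sigma\le CR(\sigma)$, by \eqref{eq:aR} and \eqref{eq:ends}. Together with \eqref{eq:ends} and \eqref{eq:nodip}, this gives
\[
a(t(s))\,R(s)\ge\min\{a_\sigma,a_\tau\}\,R(\sigma)\ge\delta\qquad\text{on }[\sigma,\tau],
\]
with $\delta$ independent of the component. By \eqref{eq:fast}, $|v|\le CR$ on $F\,\cap\,]s_1,T[$. Outside $F$ this inequality holds by definition.

\smallskip
We now have $R(s)\le R(s_1)+C\int_{s_1}^sR$ for $s\ge s_1$. By Gronwall's Lemma $R$ is bounded, and hence so are $P$, $Q$ and $v$.
\end{proof}

\section{Lorentzian Metrics on Mapping Tori of Nilmanifolds}\label{sec:metrics}

Fix integers $d,m\ge1$. Let $e_1,\dots,e_{2m}$ be the canonical basis of $\R^{2m}$, and let
\[
\Omega(x,y)=\sum_{l=1}^m(x_{2l-1}y_{2l}-x_{2l}y_{2l-1}).
\]
For each index $i$ there is exactly one index $i^*$ such that $\kappa_i=\Omega(e_i,e_{i^*})$ is non zero, and $\kappa_i=-\kappa_{i^*}=\pm1$. The Heisenberg group is $H=\R^{2m}\times\R$, with product
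\[
(x,z)(y,u)=\big(x+y,\ z+u+\tfrac12\Omega(x,y)\big).
\]
The forms $\dd x_i$ and $\theta=\dd z-\frac12\Omega(x,\dd x)$ are left invariant. For $\lambda>0$ the map $\Delta_\lambda(x,z)=(\lambda x,\lambda^2z)$ is an automorphism. It multiplies $\dd x_i$ by $\lambda$ and $\theta$ by $\lambda^2$.

Let $K$ be a totally real number field of degree $d$, with ring of integers $\mathcal O$ and real embeddings $\sigma_0,\dots,\sigma_{d-1}$. If $d=1$, put $\varepsilon=1$. If $d\ge2$, Dirichlet's Unit Theorem provides a unit with $|\sigma_j|<1$ for all $j\ge1$, and we let $\varepsilon$ be its square. In both cases the numbers $\lambda_j=\sigma_j(\varepsilon)$ satisfy
\[
\lambda:=\lambda_0\ge1,\qquad0<\lambda_j<1\quad(1\le j\le d-1).
\]
Since $\mathcal O$ embeds as a lattice in $\R^d$, the subgroup
\[
\Lambda=\Big\{\big(\sigma_j(x),\sigma_j(z)\big)_{0\le j<d}\ :\ x\in\mathcal O^{2m},\ z\in\tfrac12\mathcal O\Big\}
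\]
is a cocompact lattice in $H^d$. It is preserved by the automorphism $A=\Delta_{\lambda_0}\times\dots\times\Delta_{\lambda_{d-1}}$.

Set $\widetilde\M=H^d\times\R$, with last coordinate $t$. Let $\Gamma$ be the group generated by the left translations by $\Lambda$ and by the map
\[
\Phi(\xi,t)=(A\xi,\ t+2m).
\]
The quotient $\M=\Gamma\backslash\widetilde\M$ is a compact manifold of dimension $1+d(2m+1)$. We write $x,z,\theta$ for the objects on the factor of index $0$, and $x^{(j)},\theta_j$ for those on the factor of index $j\ge1$. We set $Z=\partial/\partial z$.

For $k\in\Z$, we call the hypersurface $\{t=k\}$ a \emph{barrier} and the open set $\{k<t<k+1\}$ a \emph{zone}. The \emph{type} of this zone is the index $i\in\{1,\dots,2m\}$ congruent to $k$ modulo $2m$.

Given a profile $a$, we define smooth functions of $t\in\R$ as follows.
\begin{itemize}
\item $c(t)=\lambda^{-t/m}\cos\pi t$.
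\item $a_i(t)=\lambda^{-3\nu}a(t-k)$ if $t\in[k,k+1]$ with $k=i+2m\nu$, $\nu\in\Z$, and $a_i(t)=0$ otherwise. Thus in a zone of type $i$ we have $a_i>0$, and $a_j=0$ for $j\ne i$.
\item $q_i(t)=\lambda^{-t/m}e^{f_i(t)}$, where $f_i$ is smooth and $2m$-periodic, and $f_i'>\frac1m\log\lambda$ outside the zones of type $i$.
\end{itemize}
Such an $f_i$ exists, because it is free to decrease inside the zones of type $i$. We then have
\begin{equation}\label{eq:qincr}
q_i'>0\quad\text{on the barriers and on all zones of type different from }i .
\end{equation}

With $\mu_j=\lambda_j^{-1/m}>1$, put
\[
\alpha=c\,\dd t+\sum_ia_i\,\dd x_i,\qquad
h_t=\sum_{j=1}^{d-1}\Big(\mu_j^{\,t}\,|\dd x^{(j)}|^2+\mu_j^{\,2t}\,\theta_j^2\Big).
\]
For $d=1$ the term $h_t$ is absent. In all cases $h_t'\ge\delta h_t$ for some $\delta>0$. Our metric is
\begin{equation}\label{eq:metric}
g=\alpha\otimes\theta+\theta\otimes\alpha+\dd t^2+\sum_iq_i\,\dd x_i^2+h_t .
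\end{equation}

\begin{lemma}\label{thm:lorentz}
The tensor $g$ induces a time orientable Lorentzian metric on $\M$. The field $Z$ spans a lightlike line field $\mathcal Z$ on $\M$, and its integral curves are geodesics. Their projections are closed if $d=1$ and injective if $d\ge2$.
\end{lemma}

\begin{proof}
The tensor $g$ is positive definite on the hyperplane $\ker\theta$. Moreover $g(Z,Z)=0$, and $g(Z,\cdot)=\alpha$ vanishes nowhere. Hence $g$ is Lorentzian.

It is invariant under left translations. When $t$ is increased by $2m$, the functions $c$ and $q_i$ are multiplied by $\lambda^{-2}$, the $a_i$ by $\lambda^{-3}$, and $\mu_j^{\,t}$ by $\lambda_j^{-2}$. This gives $\Phi^*g=g$. Every element of $\Gamma$ sends $Z$ to a positive multiple of $Z$, so $\mathcal Z$ is well defined and $\M$ is time orientable. Since $Z$ is a Killing field of constant length, $\nabla_ZZ=0$.

An element of $\Gamma$ that identifies two points of an integral curve of $Z$ preserves $t$, so it belongs to $\Lambda$. It must then be a central element of the factor of index $0$. Non trivial elements of this kind exist if $d=1$. They do not exist if $d\ge2$, because $\sigma_1$ is injective.
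\end{proof}

Let $\gamma$ be a geodesic of $\widetilde\M$, and set
\[
w=\theta(\dot\gamma),\qquad p_i=a_iw+q_i\dot x_i .
\]
The Euler--Lagrange equations of $\frac12g(\dot\gamma,\dot\gamma)$ in the variables $z$, $x_i$ and $t$ read
\begin{gather}
c\,\dot t+\sum_ia_i\dot x_i=\eta\quad\text{(constant)},\label{eq:z}\\
\dot p_i=\eta\,\Omega(\dot x,e_i)=-\kappa_i\,\eta\,\dot x_{i^*},\label{eq:x}\\
\dds(cw+\dot t)=w\Big(c'\dot t+\sum_ia_i'\dot x_i\Big)+\frac12\Big(\sum_iq_i'\dot x_i^2+h_t'(\dot\gamma,\dot\gamma)\Big).\label{eq:t}
\end{gather}
The conservation of $g(\dot\gamma,\dot\gamma)$ reads
\begin{equation}\label{eq:energy}
2\eta w+\dot t^{\,2}+\sum_iq_i\dot x_i^2+h_t(\dot\gamma,\dot\gamma)=E\quad\text{(constant)}.
\end{equation}
On the factor of index $j\ge1$, the same computation shows that $\eta_j=\mu_j^{2t}\theta_j(\dot\gamma)$ is constant, and that $p^{(j)}=\mu_j^t\dot x^{(j)}$ satisfies $\dot p^{(j)}_i=\eta_j\,\Omega(\dot x^{(j)},e_i)$. Since $\Omega$ is skew, $|p^{(j)}|$ is constant. Therefore
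\begin{equation}\label{eq:h}
h_t(\dot\gamma,\dot\gamma)=\sum_{j\ge1}\big(\mu_j^{-t}|p^{(j)}|^2+\mu_j^{-2t}\eta_j^2\big)
\end{equation}
is bounded as long as $t$ is bounded.

\begin{lemma}\label{thm:confine}
Let $\gamma$ be a geodesic of $\widetilde\M$.
\begin{enumerate}
\item If $\eta\ne0$, then $\gamma$ meets the union of the barriers at most once, and it does so transversally.
\item If $\eta=0$, then $\gamma$ is contained in a barrier or in a zone. In the second case, $t$ stays away from the integers on every bounded interval of the parameter.
\end{enumerate}
In particular, $t$ is bounded along $\gamma$.
\end{lemma}

\begin{proof}
On the barrier $\{t=k\}$, equation \eqref{eq:z} gives $\dot t=\eta/c(k)$. If $\eta\ne0$, this has the sign of $(-1)^k\eta$. Two consecutive crossings would take place on the same barrier in opposite directions, or on adjacent barriers in the same direction. Neither is compatible with this sign.

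If $\eta=0$, then \eqref{eq:energy} bounds the $\dot x_i$ while $t$ is near $k$. So \eqref{eq:z} gives $|\dot t|\le C|t-k|$ there, and (2) follows from Gronwall's Lemma.
\end{proof}

Fix a Riemannian metric on $\M$ and lift it to $\widetilde\M$. As $t$ is bounded along $\gamma$, the quantity $\Vert\dot\gamma\Vert^2$ is comparable to $\dot t^{\,2}+|\dot x|^2+w^2+h_t(\dot\gamma,\dot\gamma)$.

\begin{lemma}\label{thm:reduce}
Let $\gamma$ be a geodesic with $\eta\ne0$, contained in a zone of type $i$. Translate $t$ so that the zone is $\{0<t<1\}$. Then
\[
P=-\kappa_i\,q_{i^*}\dot x_{i^*},\quad Q=p_i,\quad v=\eta\dot x_i,\quad
V=\sum_{j\ne i,i^*}q_j\dot x_j^2+h_t(\dot\gamma,\dot\gamma)
\]
satisfy \eqref{eq:sys1} and \eqref{eq:sys2}, with $a_i$, $q_i$, $q_{i^*}$ in place of $a$, $q$, $r$. Moreover, $V$ is bounded on bounded intervals.
\end{lemma}

\begin{proof}
In this zone $p_j=q_j\dot x_j$ for $j\ne i$, so $P=-\kappa_ip_{i^*}$. The equations \eqref{eq:sys1} are now \eqref{eq:x} and \eqref{eq:z}. To get \eqref{eq:sys2}, multiply \eqref{eq:energy} by $a_i$ and substitute $a_iw=Q-q_i\dot x_i$.

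By \eqref{eq:x}, the $p_j$ with $j\ne i,i^*$ solve a homogeneous linear system with bounded coefficients. Together with \eqref{eq:h}, this gives the last statement.
\end{proof}

\section{The Escape Theorem}\label{sec:escape}

The result of this section holds for every profile.

\begin{theorem}\label{thm:escape}
Let $\gamma:[0,+\infty[\,\to\widetilde\M$ be a geodesic of \eqref{eq:metric} whose velocity is not a multiple of $Z$. Then $\Vert\dot\gamma(s)\Vert\to+\infty$ as $s\to+\infty$.
\end{theorem}

\begin{proof}
\emph{The case $\eta\ne0$.} By Lemma~\ref{thm:confine}, we may assume that $\gamma$ is contained in one zone. By Lemma~\ref{thm:reduce} and \eqref{eq:lyap}, $P-\eta\rho(t)$ tends to $-\infty$.

Suppose that $\Vert\dot\gamma(s_\nu)\Vert$ is bounded for some sequence $s_\nu\to+\infty$. Then $P(s_\nu)$ is bounded, so $|\rho(t(s_\nu))|\to+\infty$. Along a subsequence, $t(s_\nu)$ therefore tends to an endpoint of the zone. After passing to a further subsequence and translating by elements of $\Lambda$, the vectors $\dot\gamma(s_\nu)$ converge to a vector $u$ based on a barrier, with $\alpha(u)=\eta\ne0$. The geodesic with initial velocity $u$ crosses this barrier transversally. By continuous dependence, $\gamma$ crosses it near $s_\nu$ for large $\nu$, which is a contradiction.

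\smallskip
\emph{The case $\eta=0$.} Here $E>0$, since otherwise \eqref{eq:energy} would make $\dot\gamma$ a multiple of $Z$. Also, $\dot t$ and the $\dot x_i$ are bounded. We first show that $t(s)$ tends to an integer.

This is clear if $\gamma$ lies in a barrier, so let $\gamma$ lie in a zone of type $i$. Then $\dot x_i=-(c/a_i)\,\dot t$. Put
\begin{gather*}
G=1+\frac{q_ic^2}{a_i^2},\qquad
W=\sum_{j\ne i}q_j\dot x_j^2+h_t(\dot\gamma,\dot\gamma),\\
D=\sum_{j\ne i}q_j'\dot x_j^2+h_t'(\dot\gamma,\dot\gamma).
\end{gather*}
Equation \eqref{eq:energy} becomes $G\dot t^{\,2}+W=E$. By \eqref{eq:qincr}, $D\ge\delta W$ for some $\delta>0$.

The equation $\dot p_i=0$ gives
\[
c\,\dot w=a_i'\dot x_iw-\frac{c}{a_i}\,\dds(q_i\dot x_i).
\]
Substituting this in \eqref{eq:t}, the terms containing $w$ cancel, and we are left with
\[
\ddot t-\frac{c}{a_i}\,\dds(q_i\dot x_i)-\frac12q_i'\dot x_i^2=\frac D2 .
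\]
The left hand side equals $G\ddot t+\frac12G'\dot t^{\,2}$. Hence
\begin{equation}\label{eq:convex}
\sqrt G\,\dds\big(\sqrt G\,\dot t\big)=\frac D2\ge0 .
\end{equation}
So $\sqrt G\,\dot t$ is non decreasing and bounded. It follows that $t$ is eventually monotone, and that it has a limit.

Suppose that this limit is not an integer. Then $G$ is bounded, and the limit of $\sqrt G\,\dot t$ must be zero. Thus $W\to E>0$, and by \eqref{eq:convex} the derivative of $\sqrt G\,\dot t$ is eventually larger than a positive constant. This is impossible. Hence $t(s)\to k$ for some integer $k$.

Since $a_i(k)=a_i'(k)=0$ for all $i$, equation \eqref{eq:z} shows that $\dot t\to0$. The coefficient of $w$ on the right hand side of \eqref{eq:t} then tends to $0$ as well. By \eqref{eq:qincr} and \eqref{eq:energy}, the remaining term is eventually larger than a positive constant $\delta$. As $c(k)\ne0$, the function $\omega=cw+\dot t$ satisfies
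\[
\dot\omega\ge\delta-o(1)\,(1+|\omega|)\qquad\text{as }s\to+\infty .
\]
Given $L>0$, we thus have $\dot\omega\ge\delta/2$ whenever $s$ is large and $|\omega|\le L$. For large $s$, the function $\omega$ can therefore cross $[-L,L]$ at most once, and it does so in finite time. Hence $|\omega|\to+\infty$, and so $|w|\to+\infty$.
\end{proof}

\section{On the Oscillation Assumption. Geodesic Completeness}\label{sec:complete}

\begin{theorem}\label{thm:complete}
If the profile $a$ is oscillating, then $(\M,g)$ is geodesically complete.
\end{theorem}

\begin{proof}
Since $\M$ is compact and geodesics can be reversed, it suffices to show that every geodesic $\gamma:[0,T[\,\to\widetilde\M$ with $T<+\infty$ has bounded velocity. By Lemma~\ref{thm:confine} and \eqref{eq:h}, both $t$ and $h_t(\dot\gamma,\dot\gamma)$ are bounded.

Suppose that $\eta=0$. Then $\dot t$ and $\dot x$ are bounded by \eqref{eq:energy}. If $\gamma$ lies in a barrier, \eqref{eq:t} shows that $\dot w$ is bounded. If $\gamma$ lies in a zone of type $i$, then $w=(p_i-q_i\dot x_i)/a_i$. Here $p_i$ is constant, and $a_i$ is bounded away from zero by Lemma~\ref{thm:confine}. In both cases $w$ is bounded.

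Suppose that $\eta\ne0$. After shortening the interval, we may assume that $\gamma$ lies in one zone. By Lemma~\ref{thm:reduce} and Proposition~\ref{thm:key}, $\dot t$ and $\dot x$ are bounded. By \eqref{eq:energy}, so is $w$.
\end{proof}

Some oscillation is necessary.

\begin{proposition}\label{thm:incomplete}
If the profile $a$ is non decreasing near $0$, then $(\M,g)$ has an incomplete lightlike geodesic.
\end{proposition}

\begin{proof}
We work in one zone, with the notation of Lemma~\ref{thm:reduce}, and we choose $\eta=\pm1$ with $\eta c(0)>0$. Let $t_*>0$ be small. Take initial data with
\[
t=t_*,\qquad P=Q=V=0,\qquad\dot t=-\sqrt{q/(a^2+qc^2)} .
\]
Then $v$ is determined by \eqref{eq:sys1}, and $w$ by the condition $Q=0$. By \eqref{eq:square} we have $E=0$. The proof of Lemma~\ref{thm:reduce} shows that $V$ remains zero.

Let $[0,T[$ be the largest interval on which the geodesic is defined, $t>0$, and
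\begin{equation}\label{eq:boot}
\frac{a^2P^2}{r}+2a|Q|<\frac q2 .
\end{equation}
On this interval, \eqref{eq:square} gives $-C\le\dot t\le-\delta$, with constants independent of $t_*$. Hence $T\le t_*/\delta$, and $1\le av\le C$ by \eqref{eq:sys1}. Since $a(t(s))$ is non increasing in $s$, integrating \eqref{eq:sys1} gives $a|P|\le Ct_*$ and $a|Q|\le Ct_*^2$. For small $t_*$, inequality \eqref{eq:boot} therefore holds with $q/4$ in place of $q/2$.

If the geodesic were defined at $T$, we would thus have $t(T)=0$. This contradicts $av\ge1$.
\end{proof}

\begin{remark}
Let $\chi$ be a cut-off function equal to $1$ near $0$. The profiles $(1-\chi(\nu t))\,a(t)+\chi(\nu t)\,e^{-1/t}$ are increasing near $0$, and they converge to $a$ in the $C^\infty$ topology as $\nu\to\infty$. Our complete metrics are therefore smooth limits of incomplete ones of the same form.
\end{remark}

\section{Complete Compact Spacetimes without Recurrence}\label{sec:main}

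We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and assume that $n-1$ is not a power of two. Then there exist a compact, time orientable, smooth Lorentzian manifold $(\M,g)$ of dimension $n$ and a lightlike line field $\mathcal Z$ on $\M$ such that:
\begin{enumerate}
\item $(\M,g)$ is geodesically complete;
\item every non constant geodesic that is not tangent to $\mathcal Z$ escapes; in particular, every timelike and every spacelike geodesic escapes.
\end{enumerate}
If moreover $n-1$ is not prime, then $(\M,g)$ can be chosen so that, in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item $(\M,g)$ has no closed geodesic.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n-1=d(2m+1)$ with $d,m\ge1$. If $n-1$ is not prime, we can take $d\ge2$. Totally real fields exist in every degree. Let $g$ be the metric \eqref{eq:metric}, built from an oscillating profile (Lemma~\ref{thm:exist}).

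Statement (1) is Theorem~\ref{thm:complete}. Statement (2) is Theorem~\ref{thm:escape}, applied to a lift of the geodesic and to its reverse. A closed geodesic does not escape, so it must be tangent to $\mathcal Z$. For $d\ge2$ this is excluded by Lemma~\ref{thm:lorentz}.
\end{proof}

In case (3), no geodesic closes up with a rescaled velocity either, because such a geodesic would be incomplete.

\begin{example}\label{ex:four}
For $d=m=1$, the manifold $\M$ is the product of a three dimensional Heisenberg nilmanifold with the circle $\R/2\Z$. The metric is
\[
g=2\big(\cos\pi t\,\dd t+a_1\dd x_1+a_2\dd x_2\big)\,\theta+\dd t^2+q_1\dd x_1^2+q_2\dd x_2^2 ,
\]
and $Z$ is a globally defined lightlike Killing field with closed orbits. These orbits are the only recurrent geodesics of this complete four dimensional spacetime. Letting $m$ vary, we obtain examples of this kind in every even dimension $n\ge4$.
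\end{example}

\begin{example}
For $d=2$ and $m=1$, take $K=\mathbb Q(\sqrt5)$ and $\varepsilon=(3+\sqrt5)/2$. Then $\M$ is the seven dimensional mapping torus of an Anosov automorphism of $\Lambda\backslash(H\times H)$. It is complete and has no closed geodesic.
\end{example}

The following questions are not settled by our method.
\begin{enumerate}
\item Is there a complete compact Lorentzian manifold without closed geodesics in dimension $3$, $4$, $5$ or $6$?
\item Is there a real analytic one? Proposition~\ref{thm:incomplete} suggests that a different construction would be needed.
\item Does every compact simply connected Lorentzian manifold have a closed geodesic?
\end{enumerate}

\section{Invariant Measures and the Morse Relations for Closed Geodesics}\label{sec:morse}

In this section $(\M,g)$ is one of the manifolds constructed in the proof of Theorem~\ref{thm:main}. We regard $\mathcal Z$ as a subset of $T\M$.

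\begin{corollary}
Every Borel probability measure on $T\M$ that is invariant under the geodesic flow is carried by $\mathcal Z$. In particular, there is no such measure on the bundle of unit timelike vectors, or on the bundle of unit spacelike vectors.
\end{corollary}

\begin{proof}
By Poincar\'e's Recurrence Theorem, almost every vector is recurrent for such a measure. By Theorem~\ref{thm:main}, the recurrent vectors belong to $\mathcal Z$.
\end{proof}

Let $\mathcal L$ be a connected component of the space of free loops of class $H^1$ in $\M$ that contains no constant loop. For the closed geodesic problem, the analogue of the Morse relations of \cite{GMPT} would be an identity of formal series
\begin{equation}\label{eq:morse}
\sum_{\gamma}\mathfrak m_\gamma(X)=\mathfrak P_X(\mathcal L)+(1+X)\,\mathcal Q(X).
\end{equation}
Here the sum runs over the critical orbits of the action \eqref{eq:action} in $\mathcal L$, and $\mathfrak m_\gamma$ is the contribution of the orbit $\gamma$, graded for instance by the Maslov index. The series $\mathfrak P_X(\mathcal L)$ is the Poincar\'e series of $\mathcal L$, and $\mathcal Q$ has non negative coefficients.

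\begin{corollary}
Whatever index is used, \eqref{eq:morse} fails for infinitely many components $\mathcal L$. If $d\ge2$, it fails for all of them.
\end{corollary}

\begin{proof}
The right hand side of \eqref{eq:morse} is non zero, because $\mathcal L$ is non empty. The left hand side is zero when $\mathcal L$ contains no closed geodesic. For $d\ge2$ this is always the case. For $d=1$, every closed geodesic is tangent to $\mathcal Z$, and so lies in a fiber of the map $t:\M\to\R/2m\Z$. The infinitely many components on which this map has non zero degree therefore contain no closed geodesic.
\end{proof}

\end{document}
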